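\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{cor}[Th]{Corollary}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HS}{\mathrm{HS}}
\allowdisplaybreaks

\title[Linear statistics for arbitrary independent entries]{Gaussian fluctuations of linear statistics of random matrices with arbitrary independent entries}
\author{Claude}
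\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Hermitian matrix $A$ with independent entries, which need not be identically distributed or have any moment, and a smooth function $\varphi$. If the rows of $A$ are tight, and under a mild condition on the truncated means, we show that $\operatorname{Tr}\varphi(A)$ can be coupled to a Gaussian variable with the same mean and variance up to a polylogarithmic error. For many models the error is bounded. Linear statistics are therefore Gaussian as soon as their variance is large, and neither this variance nor the spectral distribution has to be known. For i.i.d.\ entries distributed as $a$, we find that the fluctuations have order $N(\mathbb{E}\min(a^4,1))^{1/2}$ whenever this quantity diverges, with no regularity assumption on the tail of $a$. The proof rests on a second order Poincar\'e inequality in which the norm of the gradient does not appear.
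\end{abstract}
\maketitle

\section{Introduction}

Let $A=[a_{ij}]$ be an $N\times N$ Hermitian random matrix whose entries on and above the diagonal are independent, and denote its eigenvalues by $\lambda_1,\dots,\lambda_N$. This paper is about the law of the linear statistic
\begin{equation}\label{LS}
\Tr\vfi(A)=\sum_{i=1}^N\vfi(\lambda_i)
\end{equation}
for a smooth function $\vfi$. For rescaled i.i.d.\ entries with tail exponent $\alpha$, three central limit theorems are known, each with its own proof. The variance of \eqref{LS} is bounded when the fourth moment is finite \cite{BY,LP,Sh}. It has order $N$ when $\alpha<2$ \cite{BGM}, as it does for sparse random graphs \cite{ST}. Benaych-Georges and Maltsev \cite{BM} found the order $N^{2-\alpha/2}$ for $2<\alpha<4$ and resolvent test functions, and their covariance was studied further in \cite{LM}. Other theorems treat band matrices and variance profiles \cite{AZ,C09,LX,LLS}, deformed matrices \cite{DF}, exploding moments \cite{JR}, correlated entries \cite{EL} and Schr\"odinger operators \cite{PS,BGW}.

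The limit is Gaussian in all these models, although their spectra have little in common. One may ask whether independence alone is responsible. For determinantal processes there is a statement of this kind: by the theorem of Costin, Lebowitz and Soshnikov \cite{CL,So}, counting statistics are Gaussian whenever their variance diverges. We prove an analogue for matrices with independent entries. Apart from a condition on the means, the only hypothesis is that the rows have norm of order one with good probability, and the variance only has to exceed a power of
\begin{equation}\label{defN}
\log(2+\NN),\qquad\text{where}\qquad \NN:=\sum_{i\ne j}\E\min(|a_{ij}|^4,1).
\end{equation}
For i.i.d.\ entries we also show that $\NN$ is the order of the variance when it diverges. This gives a central limit theorem for every entry law with finite variance and infinite fourth moment, and one formula for all the columns of Table \ref{table}, including the two critical exponents.

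\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $\alpha<2$ & $\alpha=2$ & $2<\alpha<4$ & $\alpha=4$ & $\alpha>4$\\
\hline\hline
$\NN$ & $N$ & $N/\log N$ & $N^{2-\alpha/2}$ & $\log N$ & $1$\\
\hline
$\sqrt{\NN}/N$ & $N^{-1/2}$ & $(N\log N)^{-1/2}$ & $N^{-\alpha/4}$ & $N^{-1}\sqrt{\log N}$ & $N^{-1}$\\
\hline
\end{tabular}
\smallskip
\caption{Orders of magnitude for rescaled i.i.d.\ entries with tail $x^{-\alpha}$. The last line is the size of the fluctuations of $N^{-1}\Tr\vfi(A)$.}\label{table}
\end{table}

Two general methods are closest to ours, and both need information on the variance.
\begin{itemize}
\item The martingale method, used in \cite{BGM,BM}, proceeds by computing the limit of the conditional variances. This requires a limiting equation for the resolvent.
\item Chatterjee's second order Poincar\'e inequality \cite{C09} states that a smooth function $F$ of a standard Gaussian vector, with variance $\sigma^2$, is within total variation distance
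\begin{equation}\label{chat}
2\sqrt5\,\sigma^{-2}\,(\E\|\nabla F\|^4)^{1/4}(\E\|\nabla^2F\|^4)^{1/4}
\end{equation}
of a Gaussian variable. There are versions for general independent variables \cite{C08} and for Poisson processes \cite{LPS}. These bounds deteriorate when $\sigma$ is much smaller than the norm of the gradient, which cannot be excluded without knowing the model.
\end{itemize}
Proposition \ref{poincare} below is an inequality of the second type, for arbitrary independent variables, from which the norm of the gradient has been removed. To our knowledge it is new. We then bound the discrete Hessian of \eqref{LS} in a way that does not depend on the size of the large entries.

\medskip
\noindent{\bf Notation.} The letters $C,c$ denote positive constants, which are absolute unless stated otherwise. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. For $z\in\C\setminus\R$ we set $G(z):=(A-z)^{-1}$ and $\eta=\eta(z):=\min(|\Im z|,1)$. The variable $Z$ is standard Gaussian. For a real random variable $F$ with variance $\sigma^2$,
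$$d(F):=\sup_{h\ 1\text{-Lipschitz}}\big|\E h(F-\E F)-\E h(\sigma Z)\big|.$$
This Wasserstein distance is not normalized: $(F-\E F)/\sigma$ is at distance $d(F)/\sigma$ from $Z$.

\section{Main results}

A \emph{test function} is a function $\vfi:\R\to\R$ of the form
\begin{equation}\label{test}
\vfi(\lambda)=\int\frac{\nu(\ud z)}{\lambda-z},\qquad\text{with}\qquad\int\eta(z)^{-15}|\nu|(\ud z)<\infty,
\end{equation}
where $\nu$ is a complex measure on $\C\setminus\R$. We let $\|\vfi\|$ be the infimum of the last integral over all such $\nu$. This class contains the real and imaginary parts of the functions of \cite{BM}. By the Helffer--Sj\"ostrand formula, it also contains every $\vfi$ for which the right-hand side of $\|\vfi\|\le C\sum_{k=0}^{16}\|\vfi^{(k)}\|_{L^1}$ is finite.

The \emph{size} $s(A)$ of a Hermitian matrix is the smallest $s\ge1$ for which one can write
\begin{equation}\label{size}
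A=D+B,
\end{equation}
with $D,B$ Hermitian, $\|B\|\le s$, and $D$ block diagonal for some partition of $\{1,\dots,N\}$ into sets of at most $s$ elements. The entries of $D$ may be arbitrarily large, and the partition may depend on $A$.

\begin{Th}\label{main}
Let $A$ be an $N\times N$ Hermitian matrix with independent entries on and above the diagonal, and let $\vfi$ be a test function.
\begin{enumerate}
\item[(a)] Without any further assumption,
$$d(\Tr\vfi(A))\le C\|\vfi\|\,\big(\E\,s(A)^{32}\big)^{1/2}.$$
\item[(b)] If $|a_{ij}-\E a_{ij}|\le\eps\le1$ and $\sum_j\Var a_{ij}\le K$ for all $i,j$, then, whatever the matrix $\E A$,
$$d(\Tr\vfi(A))\le C\|\vfi\|\,\eps\,(1+K+\eps^2\log N).$$
\end{enumerate}
\end{Th}

Matrices with tight rows have small size, which gives the following statement.

\begin{cor}\label{tight}
Let $A$ be as above, and let $L\ge1$ be such that, for every $i$,
\begin{equation}\label{TL}
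\sum_{j\ne i}\E\min\big(|a_{ij}|^2/L^2,1\big)\le\tfrac12 .
\end{equation}
Suppose that the matrix $[\one_{i\ne j}\E(a_{ij}\one_{|a_{ij}|\le L})]$ is the sum of a Hermitian matrix of norm at most $L$ and of one of rank at most $L$. Then
$$d(\Tr\vfi(A))\le C\|\vfi\|\,L^{16}\log^{16}(2+\NN).$$
In particular, for fixed $L$ and $\vfi$, the standardized statistic converges in law to $Z$ as soon as $\Var\Tr\vfi(A)/\log^{32}(2+\NN)\to\infty$.
\end{cor}

Nothing is asked of the diagonal entries, and $\NN\le NL^2$. The condition on the means holds for symmetric laws and for i.i.d.\ entries. Condition \eqref{TL} holds if the off-diagonal part of each row has norm at most $L/10$ with probability at least $9/10$. Indeed, in that case $\prod_{j\ne i}\E e^{-|a_{ij}|^2/L^2}\ge0.89$, and $1-e^{-t}\ge\frac12\min(t,1)$.

For i.i.d.\ entries we can identify the variance. Let $m(z)=\int(\lambda-z)^{-1}\rho_{\rm sc}(\ud\lambda)$, where $\rho_{\rm sc}$ is the semicircle law on $[-2,2]$, and for $w\in\R$ set
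\begin{equation}\label{Phi}
\Phi_z(w):=\frac{2w^2m(z)m'(z)}{1-w^2m(z)^2},\qquad\Phi_\vfi(w):=\int\Phi_z(w)\,\nu(\ud z).
\end{equation}

\begin{Th}\label{iid}
Let $A$ be real symmetric, with entries $a_{ij}$, $i\le j$, that are independent copies of a variable $a$ whose law may depend on $N$. Suppose that $\NN\to\infty$ and that
\begin{equation}\label{T}
\lim_{L\to\infty}\ \sup_N\,N\,\E\min(a^2/L^2,1)=0.
\end{equation}
Write $\sigma_\vfi^2:=\Var\Tr\vfi(A)$.
\begin{enumerate}
\item[(i)] For every test function, $\sigma_\vfi^2=O(\NN)$ and $d(\Tr\vfi(A))=O(\log^{16}\NN)$.
\item[(ii)] For $L$ large enough and $\vfi(\lambda)=(1+\lambda^2/L^2)^{-1}$, we have $\liminf\sigma_\vfi^2/\NN>0$.
\item[(iii)] If moreover $N\p(|a|>t)\to0$ for all $t>0$ and $N\Var(a\one_{|a|\le1})\to1$, then for every test function
$$\sigma_\vfi^2=\frac{N^2}2\,\E\,\Phi_\vfi(a)^2+o(\NN).$$
\end{enumerate}
\end{Th}

\begin{rmk}
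Let $a=x/\sqrt N$, where $x$ has variance one and infinite fourth moment. All the hypotheses of Theorem \ref{iid} hold, and $\NN\sim\E\min(x^4,N^2)$. As $|\Phi_z(w)|$ is comparable to $\min(w^2,1)$, the variable $\Tr G(z)$ has Gaussian fluctuations of exact order $\sqrt\NN$. When $\p(|x|>t)\sim c\,t^{-\alpha}$ with $2<\alpha<4$, this is the real case of \cite{BM}, and the rate of convergence is $O(N^{\alpha/4-1}\log^{16}N)$. Condition \eqref{T} also holds for L\'evy matrices and for graphs with bounded mean degree.
\end{rmk}

\begin{rmk}
Part (a) of Theorem \ref{main} gives a bounded error for $A=A_0+V$, where $A_0$ is deterministic with bounded norm and $V$ is diagonal with arbitrary independent entries. For the Anderson model on any graph of bounded degree, a diverging variance thus implies the central limit theorem. A bounded error is optimal, since \eqref{LS} is a binomial variable for suitable $\vfi$ when $A$ is diagonal with Bernoulli entries. Part (b) covers light tails, where the variance can stay bounded, for any variance profile and any mean. Sample covariance matrices $YY^*$ are included by taking $A=\big[\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\big]$.
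\end{rmk}

\begin{rmk}
Neither the smoothness of $\vfi$ nor the control of the size can be dropped. Let $N=2n$, let $P$ be an orthogonal projection of rank $n$ any $n$ columns of which are linearly independent, and let $V$ be diagonal with independent uniform entries in $\{0,1\}$. Then $s(P+V)=1$. If $V$ has $k$ zeros on its diagonal, then $\dim\ker(P+V)=(k-n)_+$, which has variance of order $N$ and is not asymptotically Gaussian. This dimension equals $\Tr\vfi(t_N(P+V))$ for any $\vfi\in C_c^\infty$ with $\vfi(0)=1$ and $t_N$ large enough. On the other hand, we do not know whether the logarithm in Corollary \ref{tight} is needed, and the exponents have not been optimized. For particular models, several of the works cited above allow much rougher test functions.
\end{rmk}

Theorem \ref{main} is proved in Section \ref{s:main}. We establish the Poincar\'e inequality in Section \ref{s:poincare}, reduce the problem to resolvents in Section \ref{s:reduction}, and bound the Hessian in Sections \ref{s:large} and \ref{s:small}. Corollary \ref{tight} and Theorem \ref{iid} are proved in Section \ref{s:appl}. The Appendix contains two linear algebra lemmas and the classical inequalities that we use.

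\section{Proof of Theorem \ref{main}}\label{s:main}

\subsection{A second order Poincar\'e inequality}\label{s:poincare}

Let $\xi=(\xi_e)$ be a finite family of independent random variables with laws $\mu_e$, and let $F$ be a bounded measurable function of $\xi$. For a configuration $x$, let $x^{e\to y}$ be obtained by replacing $x_e$ with $y$, and set
$$\Delta_e^yF(x):=F(x^{e\to y})-F(x),\qquad\beta:=\sup_{x,e,y}|\Delta_e^yF(x)|.$$
The gradient $\nabla F(x)$ is the element $(e,y)\mapsto\Delta_e^yF(x)$ of the Hilbert space $\mathcal H:=\bigoplus_eL^2(\mu_e)$. The Hessian $\nabla^2F(x)$ is the operator on $\mathcal H$ with the symmetric kernel
$$((e,y),(e',y'))\longmapsto\one_{e\ne e'}\,\Delta_e^y\Delta_{e'}^{y'}F(x).$$

\begin{propo}\label{poincare}
For real $F$, we have $d(F(\xi))\le7\beta+7\big(\E\|\nabla^2F(\xi)\|^2\big)^{1/2}$.
\end{propo}

Bounding a Wasserstein distance by interpolation along a semigroup is a known technique \cite{LNP,Bo}, and so is controlling the norm of the gradient by the operator norm of the Hessian \cite{BGS}. Here we replace the variance destroyed by the semigroup with Gaussian noise. That noise smooths the test function by just the amount needed to cancel the norm of the gradient.

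\begin{proof}
We may assume that $\E F=0$ and $\sigma^2:=\Var F>0$. Set $\kappa:=\beta+(\E\|\nabla^2F(\xi)\|^2)^{1/2}$.

\emph{Step 1: the semigroup.} Let $\mathcal A$ be a random set containing each index independently with probability $e^{-t}$. Given $x$, let $Y$ agree with $x$ on $\mathcal A$ and be resampled independently elsewhere, and put $F_t(x):=\E F(Y)$. Then $\partial_tF_t=\mathcal LF_t$, where $\mathcal LF=\sum_e\int\Delta_e^yF\,\mu_e(\ud y)$. Since $(\xi,\xi^{e\to y})$ is an exchangeable pair when $y$ has law $\mu_e$,
\begin{equation}\label{ibp}
\E[H\,\mathcal LF]=-\tfrac12\E\langle\nabla H,\nabla F\rangle
\end{equation}
for bounded real $H$. Define
$$\gamma_t:=\|\nabla F_t(\xi)\|^2,\qquad V(t):=\int_0^t\E\gamma_r\,\ud r=\sigma^2-\E F_t^2.$$
If $F^{[k]}$ is the component of order $k$ in the Hoeffding decomposition of $F$, then $F_t=\sum_ke^{-kt}F^{[k]}$. Hence $\E\gamma_t=\sum_k2ke^{-2kt}\E(F^{[k]})^2$ is nonincreasing, and
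\begin{equation}\label{mono}
t\,\E\gamma_t\le V(t),\qquad V(\infty)=\sigma^2.
\end{equation}

\emph{Step 2: concentration of $\gamma_t$.} The configuration $Y$ does not depend on $x_e$ when $e\notin\mathcal A$. Therefore $|\Delta_e^yF_t|\le e^{-t}\beta$ and, for $e\ne e'$,
$$\Delta_e^y\Delta_{e'}^{y'}F_t(x)=\E\big[\one_{e,e'\in\mathcal A}\,\Delta_e^y\Delta_{e'}^{y'}F(Y)\big].$$
For unit vectors $u,u'\in\mathcal H$, we have $\E\|u\one_{\mathcal A}\|^2=e^{-t}$, so that
$$|\langle u,\nabla^2F_t(x)u'\rangle|\le\E\big[\|\nabla^2F(Y)\|\,\|u\one_{\mathcal A}\|\big]\le e^{-t/2}\big(\E\|\nabla^2F(Y)\|^2\big)^{1/2}.$$
When $x=\xi$, the configuration $Y$ has the law of $\xi$. Thus
\begin{equation}\label{hesst}
\E\|\nabla^2F_t(\xi)\|^2\le e^{-t}\,\E\|\nabla^2F(\xi)\|^2.
\end{equation}
Let $g(x):=\|\nabla F_t(x)\|$. If $g(x)>0$, put $u:=\nabla F_t(x)/g(x)$. Then
$$g(x)-g(x^{e'\to y'})\le-\big\langle u,\nabla F_t(x^{e'\to y'})-\nabla F_t(x)\big\rangle.$$
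The second vector in this scalar product has component $\Delta_e^y\Delta_{e'}^{y'}F_t(x)$ at $(e,y)$ if $e\ne e'$, and $-\Delta_{e'}^{y'}F_t(x)$ at $(e',y)$. So the right-hand side is at most $|(\nabla^2F_t(x)u)(e',y')|+e^{-t}\beta\|u_{e'}\|_{L^2(\mu_{e'})}$, and
$$\sum_{e'}\int\big(g(x)-g(x^{e'\to y'})\big)_+^2\,\mu_{e'}(\ud y')\le\big(\|\nabla^2F_t(x)\|+e^{-t}\beta\big)^2.$$
This is also true if $g(x)=0$. By \eqref{ES2} and \eqref{hesst}, $\Var g\le e^{-t}\kappa^2$. If $\tilde g$ is an independent copy of $g=g(\xi)$, we get
\begin{equation}\label{conc}
\E|\gamma_t-\E\gamma_t|\le\E|(g-\tilde g)(g+\tilde g)|\le3\kappa\,e^{-t/2}(\E\gamma_t)^{1/2}.
\end{equation}

\emph{Step 3: interpolation.} Let $h$ be $1$-Lipschitz and $h_v(x):=\E h(x+\sqrt vZ)$. We have $\partial_vh_v=\frac12h_v''$, and Gaussian integration by parts gives $\|h_v''\|_\infty\le v^{-1/2}$ and $\|h_v^{(4)}\|_\infty\le\sqrt6\,v^{-3/2}$. Set
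$$v(t):=\beta^2+V(t),\qquad\psi(t):=\E\,h_{v(t)}(F_t(\xi)).$$
By \eqref{ibp},
$$\psi'(t)=\tfrac12\,\E\gamma_t\;\E h_v''(F_t)-\tfrac12\,\E\langle\nabla h_v'(F_t),\nabla F_t\rangle.$$
The trapezoid rule gives
$$\big|h_v'(r')-h_v'(r)-\tfrac12(h_v''(r)+h_v''(r'))(r'-r)\big|\le\tfrac1{12}\|h_v^{(4)}\|_\infty|r'-r|^3.$$
We apply it with $r=F_t(\xi)$ and $r'=F_t(\xi^{e\to y})$. By exchangeability, $h_v''(r)$ and $h_v''(r')$ contribute equally, so
$$\big|\E\langle\nabla h_v'(F_t),\nabla F_t\rangle-\E[h_v''(F_t)\gamma_t]\big|\le\tfrac{\sqrt6}{12}\,v^{-3/2}\beta^2\,\E\gamma_t.$$
Using \eqref{conc}, then \eqref{mono} and $v'=\E\gamma_t$, we obtain
$$|\psi'(t)|\le\frac32\,\kappa\,e^{-t/2}\Big(\frac{\E\gamma_t}{V(t)}\Big)^{1/2}+\frac{\sqrt6}{24}\,\beta^2\frac{v'}{v^{3/2}}\le\frac32\,\kappa\,\frac{e^{-t/2}}{\sqrt t}+\frac{\sqrt6}{24}\,\beta^2\frac{v'}{v^{3/2}}.$$
The integral of the right-hand side over $(0,\infty)$ is at most $4\kappa+\beta/4$. Finally, $|\psi(0)-\E h(F)|\le\beta$ and $|\psi(\infty)-\E h(\sigma Z)|\le\beta$.
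\end{proof}

\subsection{Reduction to resolvents}\label{s:reduction}

We apply Proposition \ref{poincare} to $F=\Tr\vfi(A)$. The indices are the sets $e=\{i,j\}$, $i\le j$, and $\xi_e=a_{ij}$. By \eqref{test} and the triangle inequality, it is enough to bound the differences and the Hessian of $\Tr G(z)$. By conjugation we may take $\Im z>0$.

Fix the matrix $A$. Replacing the entry $e$ with $y$ adds to $A$ a Hermitian matrix $W_e$ supported on $e\times e$. It has rank at most $2$ and norm $|y-a_{ij}|$. Set
$$\omega_e=\omega_e(y):=\min(\|W_e\|,1),\qquad\varrho:=\max_i\sum_j\int\omega_{\{i,j\}}(y)^2\,\mu_{\{i,j\}}(\ud y).$$
From now on we omit $y$ and $y'$ from the notation. We have
\begin{equation}\label{crude}
|\Delta_e\Tr G|\le4\omega_e\eta^{-2},\qquad|\Delta_e\Delta_{e'}\Tr G|\le8\omega_e\omega_{e'}\eta^{-3}\quad(e\ne e').
\end{equation}
The first bound holds because the difference of the two resolvents has rank at most $2$ and norm at most $\min(2\eta^{-1},\|W_e\|\eta^{-2})$. The second follows from the first if $\omega_e$ or $\omega_{e'}$ equals $1$. Otherwise it follows by differentiating $\Tr(A+pW_e+qW_{e'}-z)^{-1}$ in $p$ and $q$. In particular, $\beta\le4\|\vfi\|$ in case (a) and $\beta\le8\eps\|\vfi\|$ in case (b).

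It will be simpler to work with $\Lambda(z):=\Tr\log(A-z)$, where $\log$ is the principal branch. Since $\Tr G=-\Lambda'$, Cauchy's formula gives
\begin{equation}\label{cauchy}
\Delta_e\Delta_{e'}\Tr G(z)=-\frac1{2\pi\ii}\oint_{|\zeta-z|=\eta/2}\frac{\Delta_e\Delta_{e'}\Lambda(\zeta)}{(\zeta-z)^2}\,\ud\zeta.
\end{equation}

\subsection{The Hessian for arbitrary entries}\label{s:large}

Write $A=D+B$ as in \eqref{size}, with $s=s(A)$. We denote the blocks by $I,J$, and write $I\sim e$ if $I$ meets $e$. Let $P_e$ be the coordinate projection on the union of the blocks that meet $e$. The idea is to regard $W_e$ as a perturbation of $D$, and to interpolate linearly between resolvents rather than between matrices. The perturbation of the resolvent of $D$ is bounded however large $W_e$ is.

Suppose first that no block meets both $e$ and $e'$. Let
$$R:=(D-z)^{-1},\qquad S:=(D+W_e-z)^{-1}-R,\qquad S':=(D+W_{e'}-z)^{-1}-R.$$
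Then $S=P_eSP_e$, the rank of $S$ is at most $2$, and
\begin{equation}\label{Sbound}
\|S\|\le2\eta^{-1},\qquad\|S\|\le2\omega_e\eta^{-2}.
\end{equation}
The same holds for $S'$ with $e'$ in place of $e$. As $P_eP_{e'}=0$, we also have $(D+W_e+W_{e'}-z)^{-1}=R+S+S'$.

For $p,q\in[0,1]$, let $R_{pq}:=R+pS+qS'$. It is a convex combination of four resolvents. Each of them has positive definite imaginary part and satisfies $\Im R\ge(\Im z)R^*R$, and both conditions are convex. So $R_{pq}$ is invertible and $\Im R_{pq}^{-1}\le-\Im z$. We can then define
$$M_{pq}:=R_{pq}^{-1}+B,\qquad X_{pq}:=B-BM_{pq}^{-1}B.$$
We have $\Im M_{pq}\le-\Im z$, so that $\Tr\log M_{pq}$ is smooth in $(p,q)$ and
\begin{equation}\label{Xbound}
\|X_{pq}\|\le2s^2\eta^{-1}.
\end{equation}
For $p,q\in\{0,1\}$, $M_{pq}=A+pW_e+qW_{e'}-z$. In particular, $X:=X_{00}=B-BG(z)B$ does not depend on $e,e',y,y'$.

Dropping the indices $p,q$, the relation $R^{-1}=M-B$ gives
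$$BM^{-1}R^{-1}=R^{-1}M^{-1}B=X,\qquad R^{-1}M^{-1}R^{-1}=R^{-1}-X.$$
The first identity and the resolvent formula yield
\begin{equation}\label{Xid}
X_{pq}-X_{p'q'}=-X_{pq}\big((p-p')S+(q-q')S'\big)X_{p'q'}.
\end{equation}
The second yields
$$\partial_p\Tr\log M_{pq}=-\Tr\big(M_{pq}^{-1}R_{pq}^{-1}SR_{pq}^{-1}\big)=\Tr(SX_{pq})-\Tr(SR_{pq}^{-1}).$$
The last term does not depend on $q$, because $R_{pq}$ commutes with $P_e$ and $P_eS'=0$. Differentiating in $q$ with \eqref{Xid}, we find
\begin{equation}\label{second}
\Delta_e\Delta_{e'}\Lambda(z)=-\int_0^1\!\!\int_0^1\Tr\big(SX_{pq}S'X_{pq}\big)\,\ud p\,\ud q.
\end{equation}

By \eqref{Sbound} and \eqref{Xbound}, Lemma \ref{local} applies with $\theta=4s^2\eta^{-2}$. It gives
$$\|P_eX_{pq}P_{e'}\|\le25s^4\eta^{-4}\|P_eXP_{e'}\|,$$
and the same bound with $e$ and $e'$ exchanged. Inserting this and \eqref{Sbound} in \eqref{second},
$$|\Delta_e\Delta_{e'}\Lambda(z)|\le Cs^8\eta^{-12}\,\omega_e\omega_{e'}\sum_{I\sim e,\ J\sim e'}\big(\|X_{IJ}\|_{\HS}^2+\|X_{JI}\|_{\HS}^2\big),$$
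where $X_{IJ}$ is the $I\times J$ block of $X$. Moreover, for every $I$,
$$\sum_J\big(\|X_{IJ}\|_{\HS}^2+\|X_{JI}\|_{\HS}^2\big)\le2|I|\,\|X\|^2\le8s^5\eta^{-2}.$$

We now use \eqref{cauchy} for these pairs, and \eqref{crude} for the pairs $e\ne e'$ that meet a common block. This shows that, for all $e\ne e'$,
$$|\Delta_e\Delta_{e'}\Tr G(z)|\le\omega_e\omega_{e'}\sum_{I\sim e,\ J\sim e'}\KK_{IJ},$$
where $\KK$ is a symmetric nonnegative matrix that depends only on $A$ and $z$, with row sums at most $Cs^{13}\eta^{-15}$. By Lemma \ref{schur},
$$\|\nabla^2\Tr G(z)\|\le Cs^{14}\varrho\,\eta^{-15}.$$

It remains to bound $\varrho$. In row $i$, at most $s$ entries lie in the block of $i$, and the others are entries of $B$. So $\sum_j\min(|a_{ij}|^2,1)\le2s^2$. Since $\omega_e^2\le2\min(|a_{ij}|^2,1)+2\min(|y|^2,1)$, we get $\varrho\le4s^2+4\E s^2$. By H\"older's inequality,
$$\big(\E\|\nabla^2\Tr\vfi(A)\|^2\big)^{1/2}\le C\|\vfi\|(\E s^{32})^{1/2},$$
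and Proposition \ref{poincare} gives part (a).

\subsection{The Hessian for small entries}\label{s:small}

In case (b) we restrict each entry to the disc of radius $\eps$ around its mean, so that $\|W_e\|\le2\eps$ and $\|W_e\|\le2\omega_e$. Let $P_e$ now be the coordinate projection on $e$, and $G_{pq}:=(A+pW_e+qW_{e'}-z)^{-1}$. For $e\ne e'$,
$$\Delta_e\Delta_{e'}\Lambda(z)=-\int_0^1\!\!\int_0^1\Tr\big(W_eG_{pq}W_{e'}G_{pq}\big)\,\ud p\,\ud q.$$
The matrices $G_{pq}$ satisfy \eqref{Xid} with $S=W_e$ and $S'=W_{e'}$. Lemma \ref{local}, with $\theta=2\eps\eta^{-1}$, gives
$$\big|\Delta_e\Delta_{e'}\Lambda(z)+\Tr(W_eGW_{e'}G)\big|\le C\eps\eta^{-4}\,\omega_e\omega_{e'}\sum_{i\in e,\ k\in e'}\big(|G_{ik}|^2+|G_{ki}|^2\big).$$
By Lemma \ref{schur} with blocks of size one, this error defines an operator of norm at most $C\eps\varrho\,\eta^{-6}$.

For the main term, take unit vectors $u,u'\in\mathcal H$. Set $U_e:=\int u_e(y)W_e\,\mu_e(\ud y)$ and $U:=\sum_eU_e$, and define $U'_e$ and $U'$ in the same way. The matrices $U_e$ have no nonzero entry in common, so $\|U\|_{\HS}^2=\sum_e\|U_e\|_{\HS}^2\le8\eps^2$. Hence
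$$\Big|\sum_{e\ne e'}\Tr(U_eGU'_{e'}G)\Big|\le|\Tr(UGU'G)|+\sum_e|\Tr(U_eGU'_eG)|\le16\eps^2\eta^{-2}.$$
With \eqref{cauchy}, we conclude that $\|\nabla^2\Tr G(z)\|\le C\eps(1+\varrho)\eta^{-7}$.

Finally, $\varrho\le K+\max_iQ_i$, where $Q_i:=\sum_j|a_{ij}-\E a_{ij}|^2$. As $e^t\le1+2t$ on $[0,1]$, we have $\E e^{Q_i/\eps^2}\le e^{2K/\eps^2}$. A union bound gives $(\E\varrho^2)^{1/2}\le C(K+\eps^2\log(2N))$, and Proposition \ref{poincare} gives part (b). \qed

\section{Proofs of Corollary \ref{tight} and Theorem \ref{iid}}\label{s:appl}

\subsection{Truncation of the entries}

We prove Corollary \ref{tight}. As is usual for heavy tails (see for instance \cite{Ag}), we separate the large entries from the others. Let $b_{ij}:=a_{ij}\one_{i\ne j}\one_{|a_{ij}|\le L}$, $B:=[b_{ij}]$ and $D:=A-B$. By assumption there is a deterministic Hermitian matrix $M$, of rank at most $L$, with $\|\E B-M\|\le L$. Subtracting $M$ from $A$ changes $\Tr\vfi(A)$ by at most $2L\|\vfi\|$, and so changes $d(\Tr\vfi(A))$ by at most $CL\|\vfi\|$. The matrix $A-M=D+(B-M)$ has independent entries. By Theorem \ref{main}(a), it suffices to show that $\|B-\E B\|$ and the size of the largest block of $D$ are both at most $CL\log(2+\NN)$ in $L^{32}$.

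\emph{The blocks.} They are the connected components of the graph whose edges are the pairs $i\ne j$ with $|a_{ij}|>L$. By \eqref{TL}, every vertex has mean degree at most $1/2$. Explore the component of a vertex, one vertex at a time. At each step, the number $n$ of new vertices satisfies $\E2^n\le e^{1/2}$ conditionally on the past. So the component has more than $t\in\mathbb N$ vertices with probability at most $(\sqrt e/2)^t$.

A component with more than $2t$ vertices contains an edge $\{i,j\}$. After this edge is deleted, the component of $i$ or of $j$ has more than $t$ vertices, and this event is independent of $a_{ij}$. Summing over the edges, such a component exists with probability at most $\NN(\sqrt e/2)^t$. This gives the bound on the blocks.

\emph{The norm.} Let $Q_i:=\sum_j|b_{ij}|^2/L^2$ and $v_i:=\sum_j\E|b_{ij}|^4/L^4$. Then $v_i\le\E Q_i\le1/2$ and $\sum_iv_i\le\NN$. The variable $Y:=Q_i-\E Q_i$ is a sum of independent centered terms bounded by $1$, so $\E e^Y\le e^{v_i}$ and $\E(e^Y-1-Y)\le2v_i$. Hence $\p(Y\ge t)\le8v_ie^{-t}$ for $t\ge2$, and
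$$\E\max_iQ_i\le C\log(2+\NN).$$
By symmetrization and the contraction principle, $\E\|B-\E B\|\le C\,\E\|\Gamma\|$, where $\Gamma_{ij}:=\one_{i<j}|b_{ij}|g_{ij}$ and the $g_{ij}$ are independent standard Gaussian variables. We apply \eqref{LHY} to $\big[\begin{smallmatrix}0&\Gamma\\\Gamma^T&0\end{smallmatrix}\big]$, conditionally on $B$. With $T:=\sum_{i,j}|b_{ij}|^4/L^4$, we have $\sigma_k^*\le L\min(1,(T/k)^{1/4})$, so that $\sigma_k^*\sqrt{\log(k+1)}\le CL\sqrt{\log(2+T)}$. Since $\E T\le\NN$, Jensen's inequality gives
$$\E\|B-\E B\|\le CL\sqrt{\log(2+\NN)}.$$
The same bound holds in $L^{32}$ by Talagrand's inequality \eqref{Tal}. \qed

\subsection{The effect of one entry}

We turn to Theorem \ref{iid}. Constants may now depend on the sequence of laws of $a$. By \eqref{T}, $N\E\min(a^2,1)\le C$ and \eqref{TL} holds for some fixed $L$. The matrix of truncated means is a matrix of rank one plus a multiple of the identity of norm at most $L$. So Corollary \ref{tight} gives the second bound of (i).

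Let $G^0$ be the resolvent of the matrix obtained from $A$ by setting $a_{12}=a_{21}=0$. Let $\delta_z(w)$ be the change in its trace when these two entries are set to $w$. Write
$$\delta_z(w)=\ell_z(w)+r_z(w),\qquad\ell_z(w):=-2w\one_{|w|\le1}\big((G^0)^2\big)_{12}.$$
By Taylor's formula for $|w|\le1$, and by \eqref{crude} for $|w|>1$,
\begin{equation}\label{rbound}
|r_z(w)|\le C\eta^{-3}\min(w^2,1).
\end{equation}
By exchangeability, $\E|(G^2)_{12}|^2\le\eta^{-4}/(N-1)$. Also $\|(G^0)^2-G^2\|\le C\eta^{-3}\min(|a_{12}|,1)$. Taking $a$ independent of $G^0$, we deduce that
$$N^2\,\E|\ell_z(a)|^2\le C\eta^{-6}.$$

Set $r_\vfi:=\int r_z\,\nu(\ud z)$. By \eqref{rbound}, $N|\E r_\vfi(a)|=O(1)$. We apply the two inequalities of \eqref{ES1} to $\Tr\vfi(A)$, the function $F_e$ being obtained by setting the entry $e$ to zero. By \eqref{crude}, the diagonal entries contribute $O(N\E\min(a^2,1))=O(1)$ to the upper bound. We obtain
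\begin{equation}\label{sandwich}
\tbinom N2^{1/2}\big\|\E[r_\vfi(a)\mid a]\big\|_{L^2}-O(1)\le\sigma_\vfi\le\tbinom N2^{1/2}\|r_\vfi(a)\|_{L^2}+O(1).
\end{equation}
With \eqref{rbound}, this gives $\sigma_\vfi^2=O(\NN)$ and completes the proof of (i).

\subsection{Computation of the variance}

Let $g=g(z)$ be the upper left $2\times2$ corner of $G^0(z)$. Its derivative $g'$ is the corner of $(G^0)^2$. Setting the two entries to $w$ multiplies the determinant of $(G^0)^{-1}$ by $1+2wg_{12}-w^2\det g$. Therefore
\begin{equation}\label{delta}
\delta_z(w)=\frac{w^2(\det g)'-2wg_{12}'}{1+2wg_{12}-w^2\det g}.
\end{equation}
Fix $z$, a number $n_0\in\C\setminus\R$ and a number $n_1\in\C$, and put $\epsilon:=\|g-n_0\|+\|g'-n_1\|$. We claim that
\begin{equation}\label{approx}
\Big|r_z(w)-\frac{2w^2n_0n_1}{1-w^2n_0^2}\Big|\le C\min(\epsilon,1)\min(w^2,1),
\end{equation}
where $C$ depends only on $z,n_0,n_1$. Indeed, $n_0^2\notin[0,\infty)$, so $|1-w^2n_0^2|\ge c(1+w^2)$. If $\epsilon$ is small enough, the denominator in \eqref{delta} is thus at least $c(1+w^2)/2$ in modulus, and \eqref{approx} follows for $|w|>1$. For $|w|\le1$ it follows from
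$$r_z(w)=\frac{w^2(\det g)'+2wg_{12}'\,(2wg_{12}-w^2\det g)}{1+2wg_{12}-w^2\det g}.$$
If $\epsilon$ is not small, \eqref{approx} follows from \eqref{rbound}.

\emph{Proof of (ii).} We apply the above to the matrix $A/L$, with $z=\ii$, $n_0=-1/z=\ii$ and $n_1=1/z^2=-1$. Every resolvent satisfies $(H-z)^{-1}+1/z=(H-z)^{-1}H/z$, so $\epsilon$ is at most $C/L$ times the sum of the norms of the first two rows of $A$. Hence $\E\min(\epsilon^2,1)\le CN\E\min(a^2/L^2,1)$, with $C$ absolute. By \eqref{T} this is small, uniformly in $N$, when $L$ is large. For such $L$, \eqref{approx} gives
$$|\E\,\Im r_\ii(w)|\ge\frac{2w^2}{1+w^2}-\frac12\min(w^2,1)\ge\frac12\min(w^2,1).$$
Now $\Im(\lambda/L-\ii)^{-1}=(1+\lambda^2/L^2)^{-1}$ and $\min(a^4/L^4,1)\ge L^{-4}\min(a^4,1)$. The lower bound in \eqref{sandwich} therefore gives $\sigma_\vfi\ge cL^{-2}\sqrt\NN-O(1)$.

\emph{Proof of (iii).} We first recall why $G_{11}(z)\to m(z)$ in probability. Choose $t_N\to0$ such that $N\p(|a|>t_N)\to0$. Truncating the entries at $t_N$ and centering them changes $A$ by a matrix of expected rank $o(N)$. The resolvent then changes by $o(N)$ in expected trace norm, so $G_{11}$ changes by $o(1)$ in $L^1$, by exchangeability. The new entries are centered, bounded by $2t_N$, and have variance $(1+o(1))/N$. The new matrix obeys the semicircle law \cite[Th.~2.9]{BS}. In the Schur complement formula for its $(1,1)$ resolvent entry, the quadratic form has conditional variance $O(t_N^2+N^{-1})$. This entry therefore converges to $-1/(z+m(z))=m(z)$.

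We also have $\E|G_{12}|^2\to0$ and $\E\|G^0-G\|\to0$. Together with Cauchy's formula, this shows that $\epsilon\to0$ in probability for $n_0=m(z)$ and $n_1=m'(z)$. By \eqref{approx}, for every $z$,
$$\frac N{\sqrt\NN}\,\|r_z(a)-\Phi_z(a)\|_{L^2}\longrightarrow0.$$
The limit $\Phi_z(w)$ of $r_z(w)$ also satisfies \eqref{rbound}, so the left-hand side is at most $C\eta^{-3}$. We may therefore integrate against $|\nu|$, by dominated convergence. Both sides of \eqref{sandwich} are then equal to $(N^2\E\Phi_\vfi(a)^2/2)^{1/2}+o(\sqrt\NN)$, which proves (iii). \qed

\section{Appendix}

\subsection{Linear algebra}

\begin{lem}\label{local}
Let $P,P'$ be orthogonal projections, and let $S=PSP$ and $S'=P'S'P'$. Let $X_{pq}$, $p,q\in[0,1]$, be matrices that satisfy \eqref{Xid} and $\|X_{pq}\|\max(\|S\|,\|S'\|)\le\theta$. Then
$$\|P(X_{pq}-X_{00})P'\|\le(2\theta+\theta^2)\|PX_{00}P'\|,$$
and the same holds with $P$ and $P'$ exchanged.
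\end{lem}

\begin{proof}
By \eqref{Xid}, $PX_{p0}=(1-pPX_{p0}S)PX_{00}$ and $X_{pq}P'=X_{p0}P'(1-qS'X_{pq}P')$. Hence
$$PX_{pq}P'=(1-pPX_{p0}S)\,PX_{00}P'\,(1-qS'X_{pq}P'),$$
which gives the first bound. The second follows by exchanging the roles of $(p,S,P)$ and $(q,S',P')$.
\end{proof}

\begin{lem}\label{schur}
Consider a partition of $\{1,\dots,N\}$ into blocks of at most $s$ elements, and a symmetric nonnegative matrix $\KK$, indexed by the blocks, with row sums at most $k$. With the notation of Section \ref{s:reduction}, an operator on $\mathcal H$ whose kernel is bounded in modulus by $\omega_e(y)\omega_{e'}(y')\sum_{I\sim e,\,J\sim e'}\KK_{IJ}$ has norm at most $2s\varrho k$.
\end{lem}

\begin{proof}
For a unit vector $u\in\mathcal H$, put $\alpha_I(u):=\sum_{e\sim I}\int|u_e|\,\omega_e\,\ud\mu_e$. By the Cauchy--Schwarz inequality, $\alpha_I(u)^2\le s\varrho\sum_{e\sim I}\|u_e\|_{L^2(\mu_e)}^2$. Each $e$ meets at most two blocks, so $\sum_I\alpha_I(u)^2\le2s\varrho$. The bilinear form of the operator at $u,u'$ is at most $\sum_{I,J}\alpha_I(u)\KK_{IJ}\alpha_J(u')$ in modulus, and $\|\KK\|\le k$.
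\end{proof}

\subsection{Variance inequalities}

Let $F$ be a square integrable real function of independent variables $\xi_e$, and let $(\xi_e')$ be an independent copy of $(\xi_e)$. If each $F_e$ is a function that does not depend on $\xi_e$, then
\begin{equation}\label{ES1}
\sum_e\Var\E[F\mid\xi_e]\le\Var F\le\sum_e\E(F-F_e)^2.
\end{equation}
Moreover,
\begin{equation}\label{ES2}
\Var F\le\sum_e\E\big(F(\xi)-F(\xi^{e\to\xi_e'})\big)_+^2.
\end{equation}
The lower bound is Bessel's inequality. The upper bounds are two forms of the Efron--Stein inequality \cite[Th.~3.1]{BLM}.

\subsection{Norms of random matrices}

Let $H$ be real symmetric with entries $\sigma_{ij}g_{ij}$, where the $\sigma_{ij}\ge0$ are deterministic and the $g_{ij}$, $i\le j$, are independent standard Gaussian variables. Let $\sigma_1^*\ge\sigma_2^*\ge\cdots$ be the numbers $\max_j\sigma_{ij}$ in decreasing order. By \cite[Th.~1.1]{LHY},
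\begin{equation}\label{LHY}
\E\|H\|\le C\max_i\Big(\sum_j\sigma_{ij}^2\Big)^{1/2}+C\max_k\sigma_k^*\sqrt{\log(k+1)}.
\end{equation}
If $B$ is Hermitian with independent entries bounded by $L$, then $Y:=\|B-\E B\|$ is a convex $\sqrt2$-Lipschitz function of these entries, and Talagrand's inequality \cite{Ta} gives
\begin{equation}\label{Tal}
\p(|Y-\E Y|>tL)\le Ce^{-ct^2}.
\end{equation}

\end{document}
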